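\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assum}{Assumption}[section]

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\cdo}{\,\cdot\,}
\newcommand\C{\mathbf{C}}
\newcommand\R{\mathbf{R}}
\newcommand\Z{\mathbf{Z}}
\newcommand\wet{\widetilde{\eta}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[An elementary proof of a multivariable multiplier theorem]
{An elementary proof of Sikora's multivariable spectral multiplier theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 42B15; Secondary 42B20, 28A80}
\keywords{Spectral multipliers, heat kernels, analysis on fractals}

\begin{abstract}
Sikora proved that $F(L_1,L_2)$ is of weak type $(1,1)$ when $L_1$ and
$L_2$ have Gaussian heat kernel bounds of order $m>1$ on doubling spaces
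of dimensions $d_1$ and $d_2$, and $F$ satisfies a H\"ormander condition
of order $s>(d_1+d_2)/2$. We give a short proof of the full theorem. The
kernel estimate comes from approximating the multiplier by a finite sum
of heat operators at real times. The weak type bound then comes from a
summation by parts. We need no complex time estimates, no weighted norms,
no interpolation of smoothness and no Calder\'on-Zygmund decomposition.
\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be a self-adjoint operator on $L^2(X,\mu)$. The spectral theorem
attaches to each bounded Borel function $F$ a bounded operator $F(L)$ on
$L^2(X,\mu)$, and a spectral multiplier theorem says how smooth $F$ should
be for $F(L)$ to act on $L^q(X,\mu)$ as well. In \cite{Si} Sikora obtained
such a theorem for functions of two operators on a product space. He used
it to answer a question of Bockelman and Strichartz \cite{BS} about
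products of fractals. The purpose of this note is to prove his theorem
by elementary means.

\subsection{Functions of two operators}
For $j=1,2$ let $L_j$ be a non-negative self-adjoint operator on
$L^2(X_j,\mu_j)$. We let $L_j$ act on the $j$-th variable of functions on
$X_1\times X_2$. The two operators then have a joint spectral resolution
$E=E_{L_1}\otimes E_{L_2}$, carried by $[0,\infty)^2$, and we put
$$
F(L_1,L_2)=\int_{[0,\infty)^2}F(\lambda_1,\lambda_2)\,
dE(\lambda_1,\lambda_2).
$$
The $L^2$ norm of this operator is at most $\sup_{[0,\infty)^2}|F|$.

\subsection{Doubling condition and heat kernels}
Each $X_j$ is a metric space with distance $\rho_j$, and $\mu_j$ is a
Borel measure. The open ball of centre $y$ and radius $r$ has measure
$V_j(y,r)\in(0,\infty)$, and we assume that
\begin{equation}\label{doubling}
V_j(y,\tau r)\le C(1+\tau)^{d_j}V_j(y,r),
\qquad y\in X_j,\quad \tau,r>0.
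\end{equation}
We call $K_T$ the kernel of an operator $T$ if
$Tf(x)=\int K_T(x,y)f(y)\,d\mu(y)$ almost everywhere for every bounded $f$
with bounded support. Statements about kernels are meant up to null sets.

\begin{assum}\label{gauss}
There are $C,b>0$ and $m>1$ such that, for $j=1,2$ and all $t>0$, the
operator $e^{-tL_j}$ has a kernel $p^{[j]}_t$ with
$$
|p^{[j]}_t(x,y)|\le \frac{C}{V_j(y,t^{1/m})}
\exp\Big(-b\Big(\frac{\rho_j(x,y)^m}{t}\Big)^{1/(m-1)}\Big).
$$
\end{assum}

\subsection{Earlier proofs}
The proof in \cite{Si} follows Duong, Ouhabaz and Sikora \cite{DOS}, whose
scheme remains in current use, see for example \cite{Ou}. It has four
stages. A Phragm\'en-Lindel\"of theorem of Davies \cite{Da} extends the
heat kernel bounds to complex times. Fourier inversion turns these into
weighted $L^2$ bounds for the kernel of a compactly supported multiplier,
with a loss of derivatives. The interpolation argument of Mauceri and Meda
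\cite{MM} removes the loss. Finally, the singular integral theorem of Duong
and McIntosh \cite{DM} gives the weak type bound.

A second method is that of Hebisch \cite{He1,He2}, developed for several
operators by Martini \cite{Ma1,Ma2}. It replaces complex times by weighted
estimates for the unitary groups generated by the heat operators. There
are also approaches through iterated commutators \cite{COSY} and through
the Helffer-Sj\"ostrand formula \cite{Me}. These methods can handle heat
kernels with only polynomial decay, which ours cannot, but they need a
calculus of weighted or off-diagonal norms. Their weak type bounds rest on
a Calder\'on-Zygmund decomposition, in which each bad function is smoothed
at its own scale. See \cite[Section~2]{Zh} for a compact account of that
step.

\subsection{The present proof}
We use two estimates, each with a short direct proof.

The first, Lemma~\ref{tail}, replaces the first three stages above. We
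approximate the multiplier by a polynomial of degree $N$ in $e^{-L_1}$ and
$e^{-L_2}$. Its coefficients may be as large as $9^N$. However, its
monomials are heat operators at times at most $N$, and at distances beyond
a fixed multiple of $N$ their Gaussian factors are smaller than $18^{-N}$.
So only the approximation error matters there, and the spectral theorem
bounds it with no loss of derivatives.

The ingredients of this step are old. The substitution $u=e^{-\lambda}$
goes back to Hulanicki and Stein, see \cite[Chapter~6]{FS} and \cite{He1}.
Splitting a multiplier into a well localised part and a uniformly small
error is the method of Cheeger, Gromov and Taylor \cite{CGT} and, for band
matrices, of Demko, Moss and Smith \cite{DMS}. The closest precedent is
the work of Alexopoulos \cite{Ale1,Ale2}, who proved H\"ormander type
theorems on Lie groups and for Markov chains by such approximations.

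The second estimate, Lemma~\ref{energy}, replaces the theorem of Duong and
McIntosh. For each dyadic piece of the operator we cut $f$ in two,
according to the distance from the set where its maximal function is small.
One part is handled by Lemma~\ref{tail}. The squared $L^2$ norms coming
from the other part are summed by parts. Comparing the scale of the operator
with the local scale of $f$ is familiar from Fefferman \cite{Fe} and from
\cite{He1,DM}. The summation by parts imitates the estimate for the square
function of a stopped martingale, see Burkholder \cite{Bu}. What is
offered here is the form of these two steps and their combination, which
we have not seen elsewhere.

\section{Main result}

Write $\delta_tF(\lambda)=F(t\lambda)$ and
$\|F\|_{W^\infty_s}=\|(I+\Delta)^{s/2}F\|_{L^\infty(\R^2)}$, where $\Delta$
is the non-negative Laplacian. For a function $\eta$ of one variable put
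$\wet(\lambda_1,\lambda_2)=\eta(\lambda_1+\lambda_2)$. The following is
\cite[Theorem~2.1]{Si}.

\begin{theorem}[Sikora]\label{main}
Assume \eqref{doubling} and Assumption~{\rm\ref{gauss}}. Let
$\eta\in C_c^\infty(0,\infty)$ be not identically zero and let
$s>(d_1+d_2)/2$. If $F\colon\R^2\to\C$ is continuous and
$$
M=\sup_{t>0}\|\wet\,\delta_tF\|_{W^\infty_s}<\infty,
$$
then $F(L_1,L_2)$ is bounded on $L^q(X_1\times X_2)$ for $1<q<\infty$, and
$$
\|F(L_1,L_2)\|_{L^1\to L^{1,\infty}}\le CM.
$$
The constant $C$ depends only on $s$, $\eta$ and the constants in
\eqref{doubling} and Assumption~{\rm\ref{gauss}}.
\end{theorem}

{\em Remarks.} 1. Apart from the spectral theorem, we use three textbook
results.
\begin{itemize}
\item[(a)] The Hardy-Littlewood inequality on a doubling space \cite{CW}:
the union of all balls on which the mean of $|f|$ exceeds $\alpha$ has
measure at most $C\|f\|_1/\alpha$.
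\item[(b)] The embedding of $W^\infty_s(\R^2)$ in the H\"older space
$C^\sigma(\R^2)$ for non-integer $\sigma\in(0,s)$, see
\cite[Section~6.2]{BL}. It serves only to rewrite the hypothesis.
\item[(c)] The Marcinkiewicz theorem: a linear operator which is of weak
type $(1,1)$ and bounded on $L^2$ is bounded on $L^q$ for $1<q<2$.
\end{itemize}

2. Continuity of $F$ at the origin is used only to bound $F(0,0)$. For a
Borel function $F$ which is continuous away from the origin, the proof
gives the same result with $M+|F(0,0)|$ in place of $M$. The operators
$L_j$ need not be injective.

3. The proof is the same for every $m>1$. By contrast, the
Phragm\'en-Lindel\"of lemma quoted in \cite{Si} is applied with the
exponent $1/(m-1)$, which that lemma requires to be at most $1$.

\subsection{Notation}
Put $X=X_1\times X_2$, $\mu=\mu_1\times\mu_2$, $d=d_1+d_2$ and
$\rho(x,y)=\max_j\rho_j(x_j,y_j)$. The open ball $B(y,r)$ in $X$ has measure
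$V(y,r)=V_1(y_1,r)V_2(y_2,r)$, so
\begin{equation}\label{d}
V(y,\tau r)\le C(1+\tau)^dV(y,r).
\end{equation}
We write $\|\cdot\|_q$ for the norm of $L^q(X)$ and set
$P_r=\exp(-r^m(L_1+L_2))$. Multiplying the two bounds in
Assumption~\ref{gauss}, we get for all $t_1,t_2\in[r^m,Nr^m]$
\begin{equation}\label{prod}
|p^{[1]}_{t_1}(x_1,y_1)\,p^{[2]}_{t_2}(x_2,y_2)|
\le\frac{C}{V(y,r)}
\exp\Big(-b\Big(\frac{\rho(x,y)^m}{Nr^m}\Big)^{1/(m-1)}\Big),
\end{equation}
where $C$ does not depend on $r>0$ or $N\ge1$.

\section{Proof of Theorem~\ref{main}}

The proof uses four lemmas, of which the first two are standard. We start
with the usual consequences of the Gaussian bound.

\begin{lemma}\label{heat}
For $r>0$, $y\in X$ and measurable $f$,
\begin{equation}\label{mean}
\int_X|K_{P_r}(x,y)f(x)|\,d\mu(x)\le
C\sup_{R\ge r}\frac1{V(y,R)}\int_{B(y,R)}|f|\,d\mu.
\end{equation}
In particular $\|P_r\|_{L^1\to L^1}\le C$. If $S$ is bounded on $L^2(X)$,
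then $SP_r$ has a kernel and
\begin{equation}\label{l2}
\|K_{SP_r}(\cdo,y)\|_2\le C\|S\|_{L^2\to L^2}V(y,r)^{-1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Split $X$ into $B(y,r)$ and the annuli $B(y,2^{k+1}r)\setminus B(y,2^kr)$,
$k\ge0$. Then \eqref{mean} follows from \eqref{d} and \eqref{prod} with
$N=1$, because $\sum_k2^{kd}\exp(-b2^{km/(m-1)})<\infty$.

Taking $f=1$ gives $\|K_{P_r}(\cdo,y)\|_1\le C$. Since also
$|K_{P_r}(x,y)|\le C/V(y,r)$, we have
$\|K_{P_r}(\cdo,y)\|_2^2\le C/V(y,r)$. By \eqref{d} this is bounded for $y$
in a bounded set. So for bounded $f$ with bounded support,
$P_rf=\int K_{P_r}(\cdo,y)f(y)\,d\mu(y)$ is a Bochner integral in $L^2(X)$.
Applying $S$ gives $K_{SP_r}(\cdo,y)=S[K_{P_r}(\cdo,y)]$, and \eqref{l2}
follows.
\end{proof}

Next comes Jackson's approximation theorem, with a crude bound on the
coefficients.

\begin{lemma}\label{jackson}
Let $\sigma>0$ be a non-integer and let $G\in C^\sigma(\R^2)$. For every
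integer $N\ge1$ there is a polynomial
$Q(u)=\sum_{0\le k,l<N}c_{kl}u_1^ku_2^l$ such that
$$
\sup_{[-1,1]^2}|G-Q|\le C_\sigma N^{-\sigma}\|G\|_{C^\sigma}
\quad\mbox{and}\quad \sum_{k,l}|c_{kl}|\le9^N\|G\|_{L^\infty}.
$$
\end{lemma}

\begin{proof}
Fix a Schwartz function $\phi$ on $\R^2$, even in each variable, such that
$0\le\widehat\phi\le1$, $\supp\widehat\phi\subset(-1,1)^2$ and
$\widehat\phi=1$ near $0$. Put
$$
g(\theta)=G(\cos\theta_1,\cos\theta_2),\qquad
g_N(\theta)=\int_{\R^2}g(\theta-v/N)\phi(v)\,dv.
$$
The function $\phi$ has integral $1$ and its other moments vanish. Hence
Taylor's formula gives $|g-g_N|\le C_\sigma N^{-\sigma}\|G\|_{C^\sigma}$.
The Fourier coefficients of $g_N$ are those of $g$ multiplied by
$\widehat\phi(k/N,l/N)$, so
$$
g_N(\theta)=\sum_{0\le k,l<N}q_{kl}\cos k\theta_1\cos l\theta_2,
\qquad |q_{kl}|\le4\|G\|_{L^\infty}.
$$
Take $Q(u)=\sum q_{kl}T_k(u_1)T_l(u_2)$, where
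$T_k(\cos\theta)=\cos k\theta$. The recurrence $T_{k+1}=2uT_k-T_{k-1}$
shows that the absolute values of the coefficients of $T_k$ add up to at
most $3^k$. Finally, $4(\sum_{k<N}3^k)^2\le9^N$.
\end{proof}

We can now prove the kernel estimate.

\begin{lemma}\label{tail}
Let $\sigma>d/2$ be a non-integer and put $\epsilon=\sigma-d/2$. Let
$H\in C^\sigma(\R^2)$ be supported in $[-\Lambda,\Lambda]^2$. Then for
$r>0$ the operator $H(r^mL_1,r^mL_2)$ has a kernel $K$, and for all $R>0$
and $y\in X$
$$
\int_{\rho(x,y)\ge R}|K(x,y)|\,d\mu(x)\le
C_{\sigma,\Lambda}\,(1+R/r)^{-\epsilon}\|H\|_{C^\sigma}.
$$
\end{lemma}

\begin{proof}
Assume that $\|H\|_{C^\sigma}=1$. Set
$$
G(u_1,u_2)=\frac{H(-\log u_1,-\log u_2)}{u_1u_2}
$$
on $(0,\infty)^2$, and $G=0$ elsewhere. This function is supported in
$[e^{-\Lambda},e^\Lambda]^2$, so $\|G\|_{C^\sigma}\le C$. With
$A_j=\exp(-r^mL_j)$ we have $P_r=A_1A_2$ and
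$$
H(r^mL_1,r^mL_2)=G(A_1,A_2)P_r.
$$
Given $N\ge1$, take $Q$ from Lemma~\ref{jackson}. Then $K=K'+K''$, where
$K'$ and $K''$ are the kernels of $(G-Q)(A_1,A_2)P_r$ and $Q(A_1,A_2)P_r$.
The spectra of $A_1$ and $A_2$ lie in $[0,1]$, so \eqref{l2} gives
\begin{equation}\label{error}
\|K'(\cdo,y)\|_2\le CN^{-\sigma}V(y,r)^{-1/2}.
\end{equation}
The other kernel is explicit:
$$
K''(x,y)=\sum_{0\le k,l<N}c_{kl}\,
p^{[1]}_{(k+1)r^m}(x_1,y_1)\,p^{[2]}_{(l+1)r^m}(x_2,y_2).
$$
Define $\kappa>0$ by $b\kappa^{m/(m-1)}=\log18$. If
$\rho(x,y)\ge\kappa Nr$, then the exponential in \eqref{prod} is at most
$18^{-N}$, and therefore
\begin{equation}\label{poly}
|K''(x,y)|\le C\,9^N18^{-N}V(y,r)^{-1}=C\,2^{-N}V(y,r)^{-1}.
\end{equation}
By \eqref{d} the annulus
$U_N=\{x\colon\kappa Nr\le\rho(x,y)<2\kappa Nr\}$ has measure at most
$CN^dV(y,r)$. So \eqref{error}, the Cauchy-Schwarz inequality and
\eqref{poly} yield
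$$
\int_{U_N}|K(x,y)|\,d\mu(x)\le CN^{d/2-\sigma}+CN^d2^{-N}
\le CN^{-\epsilon}.
$$
If $R\ge\kappa r$, we sum this over the powers of two $N$ with
$2\kappa Nr>R$. If $R<\kappa r$, we sum over $N=1,2,4,\dots$ and add the
integral over $B(y,\kappa r)$. The latter is at most $C$, by the
Cauchy-Schwarz inequality, \eqref{d} and \eqref{l2} with $S=G(A_1,A_2)$.
\end{proof}

The last lemma is the summation by parts.

\begin{lemma}\label{energy}
Let $f\in L^1(X)\cap L^2(X)$ and $\alpha>0$. Let $(r_n)_{n\in\Z}$ be an
increasing sequence of positive numbers and $(Y_n)_{n\in\Z}$ an increasing
sequence of measurable sets. Suppose that the mean of $|f|$ over $B(y,R)$
is at most $\alpha$ whenever $y\in Y_n$ and $R\ge r_n$. Then the functions
$f_n=f\mathbf 1_{Y_n}$ satisfy
$$
\sum_{n\in\Z}\langle(P_{r_n}-P_{r_{n+1}})f_n,f_n\rangle
\le C\alpha\|f\|_1.
$$
\end{lemma}

\begin{proof}
The terms are non-negative, so it suffices to bound the sum over
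$|n|\le J$ uniformly in $J$. This sum does not involve $f_{-J-1}$, which we
redefine to be $0$. We regroup the sum and drop the term
$-\langle P_{r_{J+1}}f_J,f_J\rangle\le0$. Since $P_{r_n}$ is self-adjoint,
what remains is
\begin{multline*}
\sum_{|n|\le J}\big(\langle P_{r_n}f_n,f_n\rangle
-\langle P_{r_n}f_{n-1},f_{n-1}\rangle\big)\\
=\sum_{|n|\le J}\operatorname{Re}\,
\langle P_{r_n}(f_n-f_{n-1}),f_n+f_{n-1}\rangle.
\end{multline*}
Now $f_n-f_{n-1}$ vanishes off $Y_n$, and $|f_n+f_{n-1}|\le2|f|$. By
\eqref{mean} the $n$-th term is at most
\begin{multline*}
2\int_{Y_n}|f_n-f_{n-1}|(y)\int_X|K_{P_{r_n}}(x,y)f(x)|\,d\mu(x)\,d\mu(y)\\
\le C\alpha\|f_n-f_{n-1}\|_1.
\end{multline*}
The functions $f_n-f_{n-1}$ are restrictions of $f$ to disjoint sets, so
their $L^1$ norms add up to at most $\|f\|_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By homogeneity we may assume that $M\le1$. Fix a non-integer
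$\sigma\in(d/2,s)$ and put $\epsilon=\sigma-d/2$.

We first decompose the operator. Choose $c>0$ and $a>1$ so that $\eta$ has
no zero in $[c,a^2c]$. Then choose $\psi\in C_c^\infty(c,a^2c)$ with
$\sum_{n\in\Z}\psi(a^nv)=1$ for $v>0$. Put
$$
r_n=a^{n/m},\qquad
F_n(\lambda)=\psi(a^n(\lambda_1+\lambda_2))F(\lambda),\qquad
S_n=F_n(L_1,L_2).
$$
Let $\chi\in C_c^\infty(\R^2)$ be equal to $1$ on $[0,a^2c]^2$. On
$[0,\infty)^2$ we have $F_n(\lambda)=H_n(r_n^m\lambda)$, where
$$
H_n=\big(\chi\,\widetilde{\psi/\eta}\,\big)\cdot
\big(\wet\,\delta_{a^{-n}}F\big).
$$
The first factor is a fixed function in $C_c^\infty(\R^2)$. By
Remark~1(b), $\|H_n\|_{C^\sigma}\le C$. Thus Lemma~\ref{tail} gives
\begin{equation}\label{far}
\int_{\rho(x,y)\ge R}|K_{S_n}(x,y)|\,d\mu(x)\le C(r_n/R)^\epsilon,
\qquad R>0.
\end{equation}
We also have $|F_n|\le C$ on $[0,\infty)^2$. The function $e^{-v}-e^{-av}$
is non-negative for $v\ge0$ and has a positive lower bound on $[c,a^2c]$.
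Hence $|F_n(\lambda)|^2\le C(e^{-v}-e^{-av})$ on $[0,\infty)^2$, where
$v=a^n(\lambda_1+\lambda_2)$. By the spectral theorem,
\begin{equation}\label{near}
\|S_nw\|_2^2\le C\langle(P_{r_n}-P_{r_{n+1}})w,w\rangle,
\qquad w\in L^2(X).
\end{equation}
If $|n-k|\ge2$, then $F_n$ and $F_k$ have disjoint supports, so $S_n$ and
$S_k$ have orthogonal ranges. It also follows that $|F|\le C$ on
$[0,\infty)^2$, the origin being included by continuity. Therefore
$F(L_1,L_2)$ is bounded on $L^2(X)$ and
$$
F(L_1,L_2)=F(0,0)\Pi+\sum_{n\in\Z}S_n
$$
in the strong topology, where $\Pi=E(\{(0,0)\})$. The projection $\Pi$ is
the strong limit of $P_r$ as $r\to\infty$. So $\|\Pi\|_{L^1\to L^1}\le C$
by Lemma~\ref{heat} and Fatou's lemma.

Now let $f$ be bounded with bounded support and let $\alpha>0$. We claim
that
\begin{equation}\label{weak}
\mu(\{|F(L_1,L_2)f|>3\alpha\})\le C\|f\|_1/\alpha.
\end{equation}
Let $\Omega$ be the union of all balls on which the mean of $|f|$ exceeds
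$\alpha$. By Remark~1(a), $\mu(\Omega)\le C\|f\|_1/\alpha$. In particular
we may assume that $\Omega\ne X$. Put
$$
D(y)=\dist(y,X\setminus\Omega),\qquad Y_n=\{D<r_n\},\qquad
f_n=f\mathbf 1_{Y_n},
$$
and write
$$
F(L_1,L_2)f=F(0,0)\Pi f+g+h,
$$
where
$$
g=\sum_{n\in\Z}S_nf_n,\qquad h=\sum_{n\in\Z}S_n(f-f_n).
$$

If $y\in Y_n$ and $R\ge r_n$, then $B(y,R)$ is not contained in $\Omega$,
so the mean of $|f|$ over it is at most $\alpha$. By \eqref{near} and
Lemma~\ref{energy}, $\sum_n\|S_nf_n\|_2^2\le C\alpha\|f\|_1$. The even terms
of the series for $g$ are mutually orthogonal, and so are the odd ones.
Hence this series converges in $L^2(X)$, and
\begin{equation}\label{g}
\|g\|_2^2\le2\sum_{n\in\Z}\|S_nf_n\|_2^2\le C\alpha\|f\|_1.
\end{equation}

The series for $h$ therefore converges in $L^2(X)$ too. The function
$f-f_n$ vanishes unless $r_n\le D(y)$, and $\rho(x,y)\ge D(y)$ for every
$x\notin\Omega$. So \eqref{far} with $R=D(y)$ gives
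\begin{equation}\label{h}
\int_{X\setminus\Omega}|h|\,d\mu\le
C\int_X|f(y)|\sum_{n\colon r_n\le D(y)}
\Big(\frac{r_n}{D(y)}\Big)^\epsilon d\mu(y)\le C\|f\|_1,
\end{equation}
the inner sum being geometric, or empty if $D(y)=0$.

By Chebyshev's inequality the left side of \eqref{weak} is at most
$$
\mu(\Omega)+\frac{|F(0,0)|\,\|\Pi f\|_1}{\alpha}
+\frac{\|g\|_2^2}{\alpha^2}
+\frac1\alpha\int_{X\setminus\Omega}|h|\,d\mu.
$$
Together with \eqref{g} and \eqref{h} this proves \eqref{weak}. The
functions $f$ considered are dense in $L^1\cap L^2$, so the weak type
$(1,1)$ bound follows. Remark~1(c) gives boundedness on $L^q$ for $1<q<2$.
The adjoint of $F(L_1,L_2)$ is $\overline F(L_1,L_2)$, and $\overline F$
satisfies the hypothesis with the cut-off $\overline\eta$. The range
$2<q<\infty$ thus follows by duality.
\end{proof}

\section{Quasielliptic operators on products of fractals}

We close by recovering the application for which Theorem~\ref{main} was
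proved in \cite{Si}. Let $L_1$ and $L_2$ be two copies of one operator $L$,
and assume \eqref{doubling} and Assumption~\ref{gauss}. Suppose that an
open interval $I\subset(0,\infty)$ contains no ratio of two non-zero points
of the spectrum of $L$. The Dirichlet and Neumann Laplacians on the
Sierpi\'nski gasket are examples: see \cite{BP} for the heat kernel bounds
and \cite{BS} for the existence of $I$.

\begin{coro}[Sikora]
Let $\gamma\in I$ and $z_1,z_2\in\C$. The operators
$$
\frac{z_1L_1+z_2L_2}{L_1-\gamma L_2}\quad\mbox{and}\quad
\frac{L_1L_2}{(L_1-\gamma L_2)^2},
$$
defined to be zero on $\ker L_1\cap\ker L_2$, are of weak type $(1,1)$ and
bounded on $L^q(X)$ for $1<q<\infty$.
\end{coro}

\begin{proof}
Let $F_0$ be either of the two rational functions. Choose a smooth function
$\omega$ on $\R^2\setminus\{0\}$, homogeneous of degree zero, which equals
$1$ near the line $\lambda_1=\gamma\lambda_2$ and vanishes unless
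$\lambda_2\ne0$ and $\lambda_1/\lambda_2\in I$. Put $F=(1-\omega)F_0$ and
$F(0,0)=0$. Then $F=F_0$ at every non-zero point of the joint spectrum, so
the operator in question is $F(L_1,L_2)$. Away from the origin $F$ is
smooth and homogeneous of degree zero. Hence $\wet\,\delta_tF=\wet F$, and
this function has bounded derivatives of all orders. Now apply
Theorem~\ref{main} and Remark~2, with $s$ a large even integer.
\end{proof}

\end{document}
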